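# A short construction of a countably compact Fréchet group that is not $\alpha_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shibakov used $\diamondsuit$ to construct a countably compact Boolean Fréchet group that is not $\alpha_3$. We give a short, self-contained construction based on two elementary lemmas about the Cantor group. We then show that the continuum hypothesis suffices. We also give short proofs of his two principal results on countable precompact sequential groups.

## 1. Introduction

All topological groups are Hausdorff. A *sequence converging to $x$* is a countably infinite set almost contained in every neighbourhood of $x$. A space is *Fréchet* if every $x\in\overline A\setminus A$ is the limit of a sequence in $A$. It is *sequential* if every non-closed set contains a sequence converging to a point outside it. It is $\alpha_3$ if, whenever sequences $S_0,S_1,\dots$ converge to $x$, some sequence converging to $x$ has infinite intersection with infinitely many $S_n$. A group is *Boolean* if $g+g=0$ for all $g$, and *precompact* if it is a subgroup of a compact group.

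### Known results

Our main subject is the following theorem of Shibakov [7, Theorem 2].

**Theorem A** ($\diamondsuit$). *There is a countably compact Boolean Fréchet group that is not $\alpha_3$.*

Some extra axiom is needed, because Hrušák and Ramos-García [2] showed that consistently every countable Fréchet group is metrizable.

The only earlier proof I know is the one in [7]. It uses eight lemmas, three of them imported from Shakhmatov and Shibakov [6]. It carries a $k_\omega$ topology and a precompact topology through a chain of "primitive sequential extensions", and then uses elementary submodels to show that the two limit topologies agree.

The same paper proves two further results [7, Theorem 1 and Corollary 1].

**Theorem B.** *After $\omega_2$ Cohen reals are added to a model of CH, every countable precompact sequential group is Fréchet.*

**Theorem C.** *Let a countable group $G$ carry the finest precompact group topology in which a given sequence $(u_k)$ converges to $1$. Then every sequential subgroup of $G$ is metrizable.*

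In [7], Theorem B is proved in outline by reference to [8]. Theorem C is deduced from the classification of analytic sequential groups [9]. Hrušák and Shibakov [3] later classified all countable sequential groups in a different model.

### What is new

1. **A short proof of Theorem A** (§§2–3). We thin each new sequence until the compact group it generates has finite intersection with every earlier compact group. This one invariant does all the work. No $k_\omega$ topologies, comparison of topologies, elementary submodels or results from [6, 7] are needed.
2. **CH suffices for Theorem A** (§4). To my knowledge this is new.
3. **Short proofs of Theorems B and C** (§5). A pigeonhole argument replaces the two recursions in the proof of [7, Lemma 4]. It also makes the classification in [9] unnecessary.

The initial group, and the plan of adjoining compact groups along a $\diamondsuit$-sequence, come from [6, 7]. Lemma 2 is a relative of the Boolean Hahn–Banach lemma in [6]. Section 4 adapts the "finally dense" sets of Hajnal and Juhász [1]. The forcing argument in §5 follows the plan of [8].

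## 2. Two lemmas

Write $2=\mathbb Z/2\mathbb Z$. A *character* is a homomorphism into $2$. In the compact group $2^I$, the clopen subgroups
$$U_J=\{x: x|_J=0\},\qquad J\subseteq I\text{ finite},$$
form a base at $0$. If $M\le 2^I$ is closed and $t\notin M$, then:

* some open subgroup contains $M$ and misses $t$;
* every continuous character $\chi$ of $M$ extends to a continuous character of $2^I$ with any prescribed value at $t$.

Indeed, choose $J$ so that $t\notin M+U_J$ and $\chi$ vanishes on $M\cap U_J$. Both statements then reduce to linear algebra in the finite vector space $2^J$.

In this section $I$ is countable, $M_0\subseteq M_1\subseteq\cdots$ are closed subgroups of $2^I$, and $H=\bigcup_n M_n$. A set is *bounded* if it lies in some $M_n$. Note that a coset of $M_n$ which meets $H$ is bounded.

**Lemma 1.** *Let $x\in 2^I$ be an accumulation point of $A\subseteq H$. There is a closed subgroup $L\le 2^I$ such that every $L\cap M_n$ is finite, and some $M_n+L$ contains a sequence $S\subseteq A$ converging to $x$.*

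*Proof.* Take a sequence $A'\subseteq A$ converging to $x$. If some $A'\cap M_n$ is infinite, let $L=\{0\}$.

Otherwise every $A'\cap(x+M_n)$ is finite. So $D=A'+x$ converges to $0$ and has finite intersection with each $M_n$. Recursively choose $d_n\in D$ and an open subgroup $V_n\supseteq M_n$ with
$$d_n\in (V_0\cap\dots\cap V_{n-1})\setminus V_n .$$
Since $d_k\to0$, the map $s\mapsto\sum_{k\in s}d_k$ is a continuous homomorphism from $2^\omega=\mathcal P(\omega)$ to $2^I$. Let $L_n$ be the compact group of all these sums with $s\subseteq\omega\setminus n$.

If $s$ has least element $m\ge n$, its sum lies in $d_m+V_m$, and hence outside $M_n$. Thus $L_n\cap M_n=\{0\}$. Put $L=L_0+\langle x\rangle$. Then $L_n$ has finite index in $L$, so $L\cap M_n$ is finite. Finally, $L$ contains $S=\{x+d_n:n\in\omega\}$. ∎

**Lemma 2.** *If $T\subseteq H$ is unbounded, there is a character $\chi$ of $H$ that is continuous on every $M_n$ and takes both values infinitely often on $T$.*

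*Proof.* Passing to a subsequence of the chain, choose $t_n\in T\cap(M_{n+1}\setminus M_n)$. Start with $\chi=0$ on $M_0$. Extend it continuously from $M_n$ to $M_{n+1}$ with $\chi(t_n)=n\bmod 2$. ∎

## 3. Proof of Theorem A

By $\diamondsuit$, fix sets $A_\alpha\subseteq\alpha\times\alpha$, for $\omega\le\alpha<\omega_1$, such that every $A\subseteq\omega_1\times\omega_1$ satisfies $A\cap(\alpha\times\alpha)=A_\alpha$ for stationarily many $\alpha$. In particular, every countable $A$ equals some $A_\alpha$.

### The construction

We build increasing Boolean groups $G_\alpha=\sum_{\beta<\alpha}K_\beta$, for $\omega\le\alpha\le\omega_1$, where each $K_\beta$ is a compact metrizable group. We also build characters $\chi_\beta:G_\alpha\to2$ for $\beta<\alpha$, which are extended as the group grows. For finite $F$, write $K_F=\sum_{\beta\in F}K_\beta$. The requirements are:

**(a)** The characters $\chi_\beta$, $\beta<\alpha$, separate the points of $G_\alpha$ and are continuous on each $K_\gamma$, $\gamma<\alpha$.

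**(b)** $K_\beta\cap K_F$ is finite for every finite $F\subseteq\beta$.

Since CH holds, we can label the elements of $G_\omega$ by points of $\{0\}\times\omega_1$, and those of $G_{\alpha+1}\setminus G_\alpha$ by points of $\{\alpha\}\times\omega_1$. Thus $G_\alpha=G_{\omega_1}\cap(\alpha\times\omega_1)$.

*Start.* Partition $\omega$ into infinite sets $I_n$, $n\in\omega$. Let $K_n\le2^\omega$ consist of the elements supported on $I_n$. Let the $\chi_n$ be the coordinate maps.

*Limit stages.* Take unions.

*From $\alpha$ to $\alpha+1$.* If $A_\alpha$ is not an infinite subset of $G_\alpha$, put $K_\alpha=\{0\}$ and $\chi_\alpha=0$. Otherwise use (a) to regard $G_\alpha$ as a subgroup of $2^\alpha$. By compactness, each $K_\beta$ has the subspace topology. Write $\alpha$ as an increasing union of finite sets $F_n$, and let $M_n=K_{F_n}$.

1. Choose an accumulation point $x\in2^\alpha$ of $A_\alpha$, taking $x=0$ if possible. Let $K_\alpha$ be the group $L$ given by Lemma 1. The old characters extend to $G_{\alpha+1}=G_\alpha+L\le2^\alpha$ as the coordinate maps.
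2. If $A_\alpha$ is unbounded for the chain $(M_n+L)_n$, let $\chi_\alpha$ be given by Lemma 2 for this chain and $T=A_\alpha$. Otherwise let $\chi_\alpha=0$.

These steps preserve (a) and (b). Let $G=G_{\omega_1}$, embedded in $2^{\omega_1}$ by the characters $\chi_\beta$ and given the subspace topology.

### The verification

Call a subset of $G$ *small* if it lies in some $K_F$. Each $K_F$ is compact in $G$. If $F\subseteq\alpha+1$, the projection to $2^\alpha$ is injective on $K_F$, hence a homeomorphism onto its image. So $K_F$ is metrizable, and the sequence obtained in step 1 still converges to $x$ in $G$. The two steps therefore give:

**(P1)** Every infinite $A_\alpha\subseteq G$ contains a sequence converging in $G$. If $A_\alpha\subseteq G\setminus\{0\}$ meets $U_J$ for every finite $J\subseteq\alpha$, it contains a sequence converging to $0$.

**(P2)** If $A_\alpha\subseteq G$ is not small, then $\chi_\alpha$ takes both values infinitely often on it. Hence every convergent sequence in $G$ is small.

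We also have:

**(P3)** For finite $E,F\subseteq\omega_1$, the group $K_{E\cap F}$ has finite index in $K_E\cap K_F$.

Indeed, by (b) and induction on the size of the finite set $D$, the sum map $\prod_{\beta\in D}K_\beta\to G$ has finite kernel. Take $D=E\cup F$. In an equation $\sum_{\beta\in E}x_\beta=\sum_{\beta\in F}y_\beta$ with $x_\beta,y_\beta\in K_\beta$, there are then only finitely many possibilities for $(x_\beta)_{\beta\in E\setminus F}$. This proves (P3).

**$G$ is countably compact.** Every countably infinite subset of $G$ is some $A_\alpha$, so it contains a convergent sequence by (P1).

**$G$ is not $\alpha_3$.** For $n\in\omega$, choose a sequence $S_n\subseteq K_n$ converging to $0$. By (P2), any convergent sequence $T$ lies in some $K_F$. By (P3), $T\cap S_n\subseteq K_F\cap K_n$ is finite for every $n\notin F$.

**$G$ is Fréchet.** Let $0\in\overline A\setminus A$. For each finite $J\subseteq\omega_1$, pick $a_J\in A\cap U_J$. The ordinals $\alpha$ such that $a_J\in\alpha\times\alpha$ for all finite $J\subseteq\alpha$ form a club. Choose one with $A_\alpha=A\cap(\alpha\times\alpha)$. By (P1), $A_\alpha\subseteq A$ contains a sequence converging to $0$.

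This proves Theorem A. ∎

The subgroup generated by $\bigcup_nS_n$ is countable, Fréchet and not $\alpha_3$, and it has a base at $0$ of subgroups of finite index. So we also recover the counterexample to Shakhmatov's conjecture in [7, Corollary 3].

## 4. CH suffices

**Theorem A′** (CH). *There is a countably compact Boolean Fréchet group that is not $\alpha_3$.*

We first strengthen the two lemmas so that they handle countably many sets at once.

**Lemma 3.** *In the setting of §2, let $\mathcal P$ be a countable family of unbounded subsets of $H$.*

*(i) In Lemma 1, $L$ can be chosen so that no $M_n+L$ contains a member of $\mathcal P$.*

*(ii) There is a character $\chi$ of $H$, continuous on every $M_n$, such that $P\cap\chi^{-1}(i)$ is unbounded for all $P\in\mathcal P$ and $i\in2$.*

*Proof.* Assume $\mathcal P\neq\emptyset$. Let $(P_n,i_n)_{n\in\omega}$ list each element of $\mathcal P\times2$ infinitely often.

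(i) The case $L=\{0\}$ needs no change. In the other case, suppose $d_n$ has just been chosen. The closed group $M_n+\langle x,d_0,\dots,d_n\rangle$ is a finite union of cosets of $M_n$, so its intersection with $H$ is bounded. It therefore lies in an open subgroup $W_n$ that misses a point of $P_n$. Choose all later $d_k$ inside $W_n$ as well. Then $M_n+L\subseteq W_n$, so $P_n\not\subseteq M_n+L$.

(ii) In the proof of Lemma 2, take $t_n\in P_n$ and $\chi(t_n)=i_n$. ∎

*Proof of Theorem A′.* By CH, choose sets $A_\alpha\subseteq\alpha\times\alpha$ that list all countable subsets of $\omega_1\times\omega_1$. Run the construction of §3, and carry along increasing countable families $\mathcal P_\alpha$ of subsets of $G_\alpha$. No member of $\mathcal P_\alpha$ is to lie in a $K_F$ with $F\subseteq\alpha$.

Start with $\mathcal P_\omega=\emptyset$ and take unions at limits. Leave the family unchanged when $A_\alpha$ is not an infinite subset of $G_\alpha$. At the other stages, refine the two steps as follows.

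1. Choose $L$ by Lemma 3(i) for $\mathcal P_\alpha$.
2. Let $\mathcal P$ be $\mathcal P_\alpha$, with $A_\alpha$ added if it is unbounded for $(M_n+L)_n$. Choose $\chi_\alpha$ by Lemma 3(ii) for this chain and $\mathcal P$. Put
$$\mathcal P_{\alpha+1}=\mathcal P\cup\{P\cap\ker\chi_\alpha:P\in\mathcal P\}.$$

Properties (P1)–(P3) still hold, so $G$ is countably compact and not $\alpha_3$. We gain one more property.

**(P4)** For every countable non-small $B\subseteq G$, there is $\alpha(B)<\omega_1$ such that $B$ meets $U_J$ for all finite $J\subseteq\omega_1\setminus\alpha(B)$.

Indeed, let $B=A_\alpha$. By induction on $|J|$, for finite $J\subseteq\omega_1\setminus\alpha$ the set $B\cap U_J$ belongs to $\mathcal P_{\gamma+1}$, where $\gamma=\max(J\cup\{\alpha\})$. In particular it is nonempty.

*Claim. Every non-small $A\subseteq G$ has a countable non-small subset.*

Suppose not. Since finite sets are small, $A$ has infinite image in every $G/K_F$. So we can recursively choose finite sets $F_0\subseteq F_1\subseteq\cdots$ and countable sets $B_n\subseteq A\cap K_{F_{n+1}}$ with infinite image in $G/K_{F_n}$. The countable set $\bigcup_nB_n$ lies in some $K_F$. For large $n$ we have $F\cap F_{n+1}\subseteq F_n$. Then $B_n\subseteq K_F\cap K_{F_{n+1}}$ has finite image in $G/K_{F_n}$ by (P3). This contradiction proves the claim.

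To see that $G$ is Fréchet, let $0\in\overline A\setminus A$. If some $A\cap U_J$ is small, it lies in a metrizable subgroup, and we are done. Otherwise choose a countable non-small $B_J\subseteq A\cap U_J$ for each finite $J\subseteq\omega_1$. Take $\delta<\omega_1$ with $\alpha(B_J)\le\delta$ for all finite $J\subseteq\delta$, and let $B$ be the union of these countably many $B_J$.

For any finite $J\subseteq\omega_1$, (P4) gives
$$\emptyset\ne B_{J\cap\delta}\cap U_{J\setminus\delta}\subseteq B\cap U_J .$$
Since $B$ is countable, it is some $A_\alpha$. By (P1), $B\subseteq A$ contains a sequence converging to $0$. ∎

## 5. Countable precompact sequential groups

This section is independent of §§2–4, and its groups need not be abelian. We use the following standard observation.

$(*)$ If every neighbourhood of $1$ contains a member of a family $\mathcal O$ of nonempty open sets, then $\{O^{-1}O:O\in\mathcal O\}$ is a base at $1$.

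Theorems B and C both follow from the next lemma. Its statement is [7, Lemma 4].

**Lemma 4.** *Let $G$ be a countably infinite precompact sequential group, and let $\mathcal N$ be a countable family of nowhere dense subsets. Then some sequence converging to $1$ has finite intersection with every member of $\mathcal N$.*

*Proof.* An infinite precompact group has no isolated points. So there are nowhere dense sets $N_0\subseteq N_1\subseteq\cdots$, with $1\in N_0$, such that every translate $gN$ with $g\in G$ and $N\in\mathcal N$ lies in some $N_k$. Choose
$$d_k\notin\bigcup_{j<k}d_jN_k,\qquad\text{and put}\qquad A=\{d_j^{-1}d_k:j<k\}.$$
Then $1\notin A$, and every $A\cap N_k$ is finite.

For each neighbourhood $U$ of $1$, finitely many left translates of $U$ cover $G$. One of them contains two of the $d_k$, so $A$ meets $U^{-1}U$. Thus $A$ is not closed, and it contains a sequence $S$ converging to some $g$. The sequence $g^{-1}S$ is as required. ∎

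The next fact is known, and is usually derived by embedding the sequential fan. We include a direct proof. Recall that $\mathfrak d$ is the least size of a dominating family in $\omega^\omega$.

**Lemma 5.** *A countable sequential group with a base $\mathcal B$ at $1$ of size less than $\mathfrak d$ is Fréchet.*

*Proof.* It suffices to show that a set $A$, together with the limits of its sequences, is closed under taking limits of sequences. So let $x_n\to x$ and $a_{n,i}\to x_n$, where $a_{n,i}\in A$. We may assume $x_n\notin A$. Then $y_{n,i}=x_n^{-1}a_{n,i}\neq1$, and $y_{n,i}\to1$ as $i\to\infty$.

Take decreasing closed neighbourhoods $V_n$ of $1$ with intersection $\{1\}$. Discarding finitely many terms for each $n$, assume that $y_{n,i}\in V_n$. For $U\in\mathcal B$, choose $f_U\in\omega^\omega$ with $y_{n,i}\in U$ whenever $i\ge f_U(n)$. Take $f\in\omega^\omega$ dominated by no $f_U$.

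The set $Y=\{y_{n,f(n)}:n\in\omega\}$ meets every $U\in\mathcal B$ and is almost contained in every $V_n$. Hence $\overline Y\setminus Y=\{1\}$. By sequentiality, $y_{n,f(n)}\to1$ along some infinite set of $n$. Along that set, $a_{n,f(n)}=x_ny_{n,f(n)}\to x$. ∎

### Proof of Theorem B

Let $\mathbf V\models\mathrm{CH}$, and let $\Gamma$ be $\mathrm{Fn}(\omega_2,2)$-generic over $\mathbf V$. We use standard facts about Cohen forcing [5, Chapters VII–VIII]. In $\mathbf V[\Gamma]$ we have $\mathfrak d=\aleph_2$. By Lemma 5, it suffices to show that a precompact sequential group $G$ with underlying set $\omega$ has a base at $1$ of size at most $\aleph_1$.

By Lemma 4, there is a function $\Phi$ that assigns to each family $(N_n)_{n\in\omega}$ of subsets of $\omega$ a sequence converging to $1$ and almost disjoint from those $N_n$ that are nowhere dense. Regard $\Phi$ as a map from reals to reals, and fix a name $\dot\Phi$ for it.

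In $\mathbf V$, choose for each nice name $\dot r$ of a real a nice name for $\dot\Phi(\dot r)$. Nice names have countable support. By CH, only $\aleph_1$ of them are supported on a given set of size $\aleph_1$. Closing off in $\omega_1$ steps therefore gives $J\subseteq\omega_2$ of size $\aleph_1$ such that the reals of $\mathbf V'=\mathbf V[\Gamma|_J]$ are closed under $\Phi$. There are $\aleph_1$ such reals.

Let $W$ be a closed neighbourhood of $1$. As $W$ is a real, it lies in $\mathbf V'[c]$, where $c$ is generic over $\mathbf V'$ for a countable forcing $\mathbb P$. Take a name $\dot W\in\mathbf V'$ for it, and put
$$N_p=\{g\in\omega:p\Vdash g\in\dot W\},\qquad p\in\mathbb P.$$
This countable family belongs to $\mathbf V'$. So some $S\in\mathbf V'$ converges to $1$ in $G$ and is almost disjoint from every nowhere dense $N_p$.

Now $S\setminus m\subseteq W$ for some $m\in\omega$, and some $p\in c$ forces this. Hence $S\setminus m\subseteq N_p\subseteq W$. Thus $N_p$ is somewhere dense, and $\operatorname{int}\overline{N_p}$ is a nonempty open subset of $W$. Since $N_p\in\mathbf V'$, at most $\aleph_1$ open sets arise in this way as $W$ varies. Apply $(*)$. ∎

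### Proof of Theorem C

Let $H\le G$ be infinite and sequential. By maximality of the topology, a homomorphism $\rho:G\to\mathrm U(n)$ is continuous exactly when $\rho(u_k)\to1$. Let $X$ be the set of pairs $x=(\rho,m)$, where $\rho$ is such a homomorphism for some $n$, and $m\ge1$ is an integer. By the Peter–Weyl theorem, the closed sets
$$W_x=\{h\in H:\|\rho(h)-1\|\le1/m\}$$
form a neighbourhood base at $1$ in $H$.

The set $X$ is Borel in $\bigl(\bigsqcup_n\mathrm U(n)^G\bigr)\times\omega$. A Borel subset of a Polish space has a Polish topology finer than its subspace topology [4, Theorem 13.1]. Give $X$ such a topology. For every $h\in H$, the set $\{x:h\in W_x\}$ is closed.

Call $Z\subseteq X$ *good* if there are countably many nonempty open subsets of $H$ such that every $W_x$ with $x\in Z$ contains one of them. The union $Z$ of all good open sets is good, by the Lindelöf property. By $(*)$ and the Birkhoff–Kakutani theorem, it suffices to show that $Y=X\setminus Z$ is empty.

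Suppose not. For each $B$ in a countable base of nonempty open subsets of $Y$, put $N_B=\bigcap_{x\in B}W_x$. By Lemma 4, some sequence $\{s_k:k\in\omega\}$ converges to $1$ in $H$ and is almost disjoint from every nowhere dense $N_B$. The closed sets
$$\{x\in Y:s_k\in W_x\text{ for all }k\ge l\},\qquad l\in\omega,$$
cover $Y$. By the Baire category theorem, one of them contains some $B$. Then the closed set $N_B$ contains almost all $s_k$, so it has nonempty interior. Hence $B$ is good, and $Z\cup B$ is a good open set strictly larger than $Z$. This is a contradiction. ∎
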